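# A short proof that all gaps are generically open for quasi-periodic CMV matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Damanik and Zhou proved that the extended CMV matrix with Verblunsky coefficients $\lambda e^{ih(x+n\omega)}$ has all gaps open when $\omega$ is Diophantine and $h$ is a generic small analytic function. Their proof goes through the analyticity of resonance tongues. We give a short proof which shows that a collapsed gap opens when a small multiple of a Fejér kernel is added to $h$. The one small-divisor statement we need is proved in full. We also remove the exceptional set of nonzero coupling constants, and a smallness assumption in the period-two version of the theorem.

## 1. Results and background

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Fix $\rho>0$ and $\omega\in \mathrm{DC}(\kappa,\tau)$, which means
$$\operatorname{dist}(\langle n,\omega\rangle,\mathbb Z)\ge\kappa|n|^{-\tau}\qquad(0\ne n\in\mathbb Z^d).$$
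Let $X$ be the Banach space of real functions on $\mathbb T^d$ with a bounded holomorphic extension to $|\operatorname{Im}x|<\rho$, with the supremum norm $\|\cdot\|_\rho$. Put $X_\epsilon=\{h\in X:\|h\|_\rho\le\epsilon\}$.

Given $\lambda\in(0,1)$, let $\Sigma_h$ be the spectrum of the extended CMV matrix with coefficients
$$\alpha_n=\lambda e^{ih(x+n\omega)},\qquad n\in\mathbb Z .$$
It does not depend on $x$. We say that *all gaps are open* if every label allowed by the gap labelling theorem belongs to an actual gap (see §2).

**Theorem A** ([LDZ, Theorem 1.1]). *Fix $\lambda\in(0,1)$. There is $\epsilon>0$ such that, for all $h$ in a dense $G_\delta$ subset of $X_\epsilon$, all gaps of $\Sigma_h$ are open and $\Sigma_h$ is a Cantor set. One can take $\epsilon=\epsilon_*\sqrt{1-\lambda^2}$, where $\epsilon_*=\epsilon_*(d,\kappa,\tau,\rho)$.*

In [LDZ] the radius is written $\epsilon(\kappa,\tau,\rho)$, after $\lambda$ has been fixed. The radius produced by that proof also depends on $\lambda$: see Proposition 4.1 there, whose smallness condition contains the same factor $\sqrt{1-\lambda^2}$. A radius uniform as $\lambda\to1$ is proved neither there nor here. It would leave the perturbative regime, since for $d=1$, nonconstant $h$ and $\lambda$ near $1$ the Lyapunov exponent is everywhere positive [Z].

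### Previous work

For Schrödinger operators, the corresponding theorem is due to Eliasson [E], building on Moser and Pöschel [MP]; see also [P]. That argument uses analytic reducibility, a further averaging step and a hyperbolicity criterion. Puig and Simó [PS] gave another proof through the analyticity of tongue boundaries.

To my knowledge, the only existing proof of Theorem A is that of [LDZ], which follows [PS]. It takes Eliasson's reducibility theorem as given. It then uses two KAM theorems with counterterms, Weierstrass preparation, an analysis of the order of contact of tongue boundaries, and a transversality computation. Damanik and Li [DL] use the same route in the one-frequency subcritical regime. They also prove generic gap opening for continuous sampling functions.

### What is new

The main contribution is the proof of Theorem A in §§2–4. It uses none of the tongue machinery. At a collapsed gap, the effect of perturbing $h$ is governed by a symmetric matrix $W(x)$, and the one-line identity (3) shows that $W(x)$ is indefinite. Unique ergodicity and monotonicity then open the gap, with no averaging transformation or hyperbolicity criterion.

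This needs only a *continuous* conjugacy to a constant. That weak form of Eliasson's theorem has a short proof, which we include. Thus we quote only the basic facts about rotation numbers stated in §2.

The method also strengthens two other results of [LDZ].

**Theorem B.** *With $\epsilon$ as in Theorem A, for all $h$ in a dense $G_\delta$ subset of $X_\epsilon$, all gaps of $\Sigma_{\delta h}$ are open for every $\delta\in[-1,1]\setminus\{0\}$.*

**Theorem C.** *Let $\lambda_0\ne\lambda_1$ lie in $[0,1)$, and let $\alpha_n=\lambda_{n\bmod 2}\,e^{ih(x+n\omega)}$. There is $\epsilon=\epsilon(d,\kappa,\tau,\rho,\max_j\lambda_j)>0$ such that, for all $h$ in a dense $G_\delta$ subset of $X_\epsilon$, all gaps are open and the spectrum is a Cantor set.*

Theorem 1.4 of [LDZ] allows countably many exceptional $\delta$. Theorem 1.2 there requires one modulus to be small in terms of the other. We do not reprove the analyticity of tongue boundaries, which is of independent interest.

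Several ideas are borrowed. Perturbing to first order at a collapsed gap goes back to [MP]. Trapping orbits between barriers is the usual mechanism of mode-locking [BJ]. Szegő matrices are factored using rotations in [Z]. The iteration in §4 is a stripped-down form of Eliasson's; compare [CCYZ].

## 2. The rotation number

Put $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, and let $R_t=e^{tJ/2}$ be the rotation by the angle $t/2$. We will use that $PJP^T=P^TJP=J$ for $P\in \mathrm{SL}(2,\mathbb R)$.

Parametrize the projective line by $\phi\in\mathbb R/2\pi\mathbb Z$ through $e_\phi=(\cos\frac\phi2,\sin\frac\phi2)$. Then $R_t$ acts by $\phi\mapsto\phi+t$. Conjugacies take values in $\mathrm{PSL}(2,\mathbb R)$, and conjugacy equations are understood up to sign.

Let $A:\mathbb T^d\to \mathrm{PSL}(2,\mathbb R)$ be continuous and homotopic to a constant. Choose a continuous lift $(x,\phi)\mapsto A(x)\cdot\phi\in\mathbb R$ of its action, and put $\phi_{n+1}=A(x+n\omega)\cdot\phi_n$. The following facts are standard [H, JM].

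* The limit $\operatorname{rot}A=\lim\phi_n/(2\pi n)$ exists and is independent of $x$ and $\phi_0$. It is continuous and nondecreasing as a function of the lifted map. Another choice of lift changes it by an integer.
* Every continuous $B:\mathbb T^d\to\mathrm{PSL}(2,\mathbb R)$ is homotopic to some $R_{2\pi\langle n,x\rangle}$. The conjugate $A^B(x)=B(x+\omega)^{-1}A(x)B(x)$ then satisfies
$$\operatorname{rot}A^B\equiv\operatorname{rot}A-\langle n,\omega\rangle\pmod 1.\tag{1}$$

**Barrier principle.** Suppose that for some $n\geq1$ and some $\phi_0$ we have $\phi_n\ge\phi_0$ for every $x$. The lifted maps are increasing, so $\phi_{mn}\ge\phi_0$ for all $m\geq1$. Hence $\operatorname{rot}A\ge0$. The same holds with the inequalities reversed.

The Szegő matrix at $z=e^{i\theta}$ is
$$\frac{e^{-i\theta/2}}{\sqrt{1-\lambda^2}}\begin{pmatrix}e^{i\theta}&-\lambda e^{-ih(x)}\\-\lambda e^{ih(x)}e^{i\theta}&1\end{pmatrix}.$$
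On the real plane $\{(\zeta,\bar\zeta):\zeta\in\mathbb C\}$ it acts as $R_{-h(x)}HR_{\theta+h(x)}$, where
$$H=\operatorname{diag}(s^{-1},s),\qquad s=\frac{1+\lambda}{\sqrt{1-\lambda^2}}>1 .$$
Conjugating by $R_{-h(x-\omega)}$ gives
$$A_{\theta,h}(x)=HR_{\theta+\Delta h(x)},\qquad \Delta h(x)=h(x)-h(x-\omega).$$
Lift $H$ so that it fixes $0$, and set $N(\theta,h)=\operatorname{rot}A_{\theta,h}$. This is twice the rotation number used in [LDZ]. It is continuous and nondecreasing in $\theta$, and $N(\theta+2\pi,h)=N(\theta,h)+1$.

The link with the spectrum is classical [GJ]:

> $e^{i\theta}\notin\Sigma_h$ if and only if $N(\cdot,h)$ is constant near $\theta$. In that case $N(\theta,h)\equiv\langle k,\omega\rangle \pmod 1$ for some $k\in\mathbb Z^d$.

The set $I_k(h)=\{\theta\in\mathbb R:N(\theta,h)=\langle k,\omega\rangle\}$ is a nonempty compact interval. Gap $k$ is *collapsed* if $I_k(h)$ is a point, and *open* otherwise.

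**Lemma 1.** *The set of $h$ for which gap $k$ is open is an open set. If all gaps are open, then $\Sigma_h$ is a Cantor set.*

*Proof.* Suppose $[\theta-3\eta,\theta+3\eta]\subset I_k(h)$ and $\|h'-h\|_\rho<\eta$. Then $|\Delta h'-\Delta h|<2\eta$, so $[\theta-\eta,\theta+\eta]\subset I_k(h')$ by monotonicity.

The set $\Sigma_h$ has no isolated points, because $N$ is continuous. On an open arc contained in $\Sigma_h$, the function $N$ would be strictly increasing. The labels are dense, so some gap would be collapsed. ∎

## 3. Proof of Theorem A

The following weak form of Eliasson's theorem is proved in §4.

**Proposition 2.** *For each $K\ge1$ there is $\epsilon_1=\epsilon_1(d,\kappa,\tau,\rho,K)>0$ with the following property. Let $A:\mathbb T^d\to\mathrm{SL}(2,\mathbb R)$ be analytic, with $\|A-C_0\|_\rho\le\epsilon_1$ for some $C_0\in\mathrm{SL}(2,\mathbb R)$ of norm at most $K$. If $\operatorname{rot}A\equiv\langle k,\omega\rangle\pmod 1$ for some $k\in\mathbb Z^d$, then $A^B$ is constant for some continuous $B:\mathbb T^d\to\mathrm{PSL}(2,\mathbb R)$.*

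We have $\|HR_\theta\|=s$, and $\|A_{\theta,h}-HR_\theta\|_\rho\le2s\|h\|_\rho$ when $\|h\|_\rho\le1$. So for small $\epsilon$, the proposition applies at every collapsed gap of every $h\in X_\epsilon$. The explicit value of $\epsilon$ is checked at the end of §4.

In the next two lemmas, $h\in X_\epsilon$ has a collapsed gap $I_k(h)=\{\theta\}$, and $A=A_{\theta,h}$.

**Lemma 3.** *There is a continuous $B$ with $A(x)B(x)=B(x+\omega)$. For all $\eta\in\mathbb R$ and $u\in X$,*
$$N(\theta+\eta,h+u)-\langle k,\omega\rangle=\operatorname{rot}\big(B(x)^{-1}R_{\eta+\Delta u(x)}B(x)\big),\tag{2}$$
*where the lift on the right is continuous in $(\eta,u)$ and is the identity at $(0,0)$.*

*Proof.* Choose $B$ with $A^B=C$ constant. By (1), $\operatorname{rot}C\equiv\langle m,\omega\rangle$ for some $m$. If $m\neq0$, then $C$ is elliptic, say $C=PR_{2\pi\langle m,\omega\rangle}P^{-1}$. Replacing $B$ by $BPR_{2\pi\langle m,x\rangle}$ then makes $C=I$. So in all cases we may assume that $C$ has a lift with rotation number $0$.

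Since $A_{\theta+\eta,h+u}=AR_{\eta+\Delta u}$, we have
$$N(\theta+\eta,h+u)-\langle k,\omega\rangle=\operatorname{rot}\big(CB(x)^{-1}R_{\eta+\Delta u(x)}B(x)\big).$$
Indeed, the difference of the two sides is continuous, is constant modulo $1$ by (1), and vanishes at $(0,0)$.

Suppose $C\cdot\phi>\phi$ for some $\phi$. For $u=0$ and all small $\eta<0$, the cocycle on the right still moves $\phi$ up for every $x$. The barrier principle gives $N(\theta+\eta,h)\ge\langle k,\omega\rangle$, and monotonicity gives equality. This contradicts $I_k(h)=\{\theta\}$. In the same way, $C\cdot\phi<\phi$ is excluded by taking $\eta>0$. Hence $C=I$. ∎

Define the symmetric matrices
$$Q(x)=B(x)^TB(x),\qquad W(x)=Q(x)-Q(x+\omega).$$
Since $B(x+\omega)=A(x)B(x)$,
$$W=B^T(I-A^TA)B,\qquad \det W=\det(I-H^2)=-\frac{4\lambda^2}{1-\lambda^2}.\tag{3}$$
Thus $W(x)$ is indefinite for every $x$.

**Lemma 4.** *Let $u\in X$, and suppose that $M=\eta\int Q+\int uW$ is indefinite for some $\eta\in\mathbb R$. Then there is $t_0>0$ such that gap $k$ is open for $h+tu'$ whenever $0<t<t_0$ and $\|u'-u\|_\rho<t_0$.*

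*Proof.* Put $v=\eta+\Delta u$, so that $\int vQ=M$. Choose $\phi_\pm$ with $\pm\langle Me_{\phi_\pm},e_{\phi_\pm}\rangle>0$. Put $q_\pm(x)=\langle Q(x)e_{\phi_\pm},e_{\phi_\pm}\rangle$, so that $\pm\int vq_\pm>0$. By unique ergodicity, there are $n$ and a bounded neighbourhood $U$ of $v$ in $C(\mathbb T^d,\mathbb R)$ such that
$$\pm\sum_{j=0}^{n-1}(wq_\pm)(x+j\omega)\ge1\qquad(x\in\mathbb T^d,\ w\in U).\tag{4}$$

Since $B^{-1}JB=JQ$, we have $B^{-1}R_{tw}B=e^{twJQ/2}$. This matrix acts by
$$\phi\mapsto\phi+t\,w(x)\langle Q(x)e_\phi,e_\phi\rangle+O(t^2).$$
So $n$ steps of this cocycle move $\phi_\pm$ by
$$t\sum_{j=0}^{n-1}(wq_\pm)(x+j\omega)+O(t^2),$$
uniformly in $x$ and $w\in U$. By (4), for small $t>0$ they move $\phi_+$ up and $\phi_-$ down, for every $x$. By the barrier principle the rotation number is $0$.

Now take $w=\eta'+\Delta u'$. By (2), $N(\theta+t\eta',h+tu')=\langle k,\omega\rangle$ for all $(\eta',u')$ near $(\eta,u)$. As $\eta'$ ranges over an interval, the gap is open. ∎

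*Proof of Theorem A.* The set
$$\mathcal Z_k=\{h\in X_\epsilon:\text{gap }k\text{ is collapsed}\}$$
is closed by Lemma 1. Let $h\in\mathcal Z_k$, and let $u$ be a Fejér kernel of high order. Then $\int uW$ is close to $W(0)$, so it is indefinite by (3). By Lemma 4 with $\eta=0$, gap $k$ is open for $h+tu$ for all small $t>0$.

Thus $\mathcal Z_k$ has empty interior in $X$. Since $X_\epsilon$ is the closure of its interior, $\mathcal Z_k$ is nowhere dense in $X_\epsilon$. Baire's theorem and Lemma 1 finish the proof. ∎

## 4. Proof of Proposition 2

We use the norms $|F|_r=\sum_n\|\hat F(n)\|e^{r|n|}$. They are submultiplicative and dominate the supremum norm on $\mathbb T^d$. Also $|F|_\rho\le c(d,\rho)\|F\|_\rho$, because $\|\hat F(n)\|\le e^{-2\pi\rho|n|}\|F\|_\rho$. So, given $\xi_0>0$, for small $\epsilon_1$ we can write $A=C_0e^{F_0}$ with $F_0$ taking values in $\mathrm{sl}(2,\mathbb R)$ and $|F_0|_\rho\le\xi_0$.

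Set
$$\xi_j=\xi_0^{(3/2)^j},\qquad r_j=40^{-j}\rho,\qquad L_j=\frac{2}{r_j}\log\frac1{\xi_j}=60^jL_0,\qquad\gamma_j=L_j^{-\tau-1}.$$
At step $j$, the notation $a\lesssim b$ means $a\le cL_j^c\,b$, with $c$ depending only on $K$ and $\tau$. For any fixed $c$, a small enough $\xi_0$ gives
$$cL_j^c\le\xi_j^{-1/10}\quad\text{for all }j.\tag{5}$$
It also gives $L_0\ge40^\tau/\kappa$. The Diophantine condition, applied to $2n$, then yields
$$|\operatorname{Im}e^{2\pi i\langle n,\omega\rangle}|\ge2\kappa(40L_j)^{-\tau}\ge2\gamma_j\qquad(0<|n|\le20L_j).\tag{6}$$

We construct successive conjugates $A_j=C_je^{F_j}$ of $A$ with $\|C_j\|\le2K$ and $|F_j|_{r_j}\le\xi_j$. Suppose $A_j$ is given, and drop the index $j$.

**Step 1: removing a resonance.** Call $C$ *nonresonant up to $L'$* if
$$|e^{2\pi i\langle n,\omega\rangle}-\mu|\ge\gamma\qquad(0<|n|\le L')$$
for each eigenvalue $\mu$ of the map $Y\mapsto C^{-1}YC$ on $\mathrm{sl}(2,\mathbb C)$. These eigenvalues are $1$ and the squares of the eigenvalues of $C$.

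If $C$ is nonresonant up to $L$, put $n_j=0$, $G_j=I$ and $(C',F',\sigma,L')=(C,F,r,L)$.

Otherwise, (6) shows that some $\mu$ has $|\operatorname{Im}\mu|>\gamma$. Hence $C=PR_\beta P^{-1}$ with $P\in\mathrm{SL}(2,\mathbb R)$ and $|\sin\beta|>\gamma$, and
$$|e^{i\beta}-e^{2\pi i\langle n_j,\omega\rangle}|<\gamma\quad\text{for some }0<|n_j|\le L.$$
From $C-C^{-1}=2\sin(\beta/2)PP^TJ$ we get $\|P\|^2\le4K/\gamma$. Conjugation by $G_j(x)=PR_{2\pi\langle n_j,x\rangle}$ turns $Ce^F$ into $C'e^{F'}$, where
$$C'=R_{\beta-2\pi\langle n_j,\omega\rangle},\qquad F'=G_j^{-1}FG_j .$$
The matrix $C'$ is within $\gamma$ of $\pm I$, and the squares of its eigenvalues are within $\gamma$ of $1$. By (6), it is nonresonant up to $20L$. Put $(\sigma,L')=(r/20,20L)$. Conjugating $F$ by the rotation shifts its frequencies by $0$ or $\pm n_j$, so
$$|F'|_\sigma\le4\|P\|^2e^{\sigma L}\xi=4\|P\|^2\xi^{9/10}.$$

In both cases, $C'$ is nonresonant up to $L'$, and
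$$\|C'\|\le\|C\|,\qquad |F'|_\sigma\lesssim\xi^{9/10},\qquad e^{-\sigma L'/2}=\xi,\qquad\sigma/2\ge r_{j+1}.$$

**Step 2: a Newton step.** Solve
$$C'^{-1}Y(x+\omega)C'-Y(x)=\sum_{0<|n|\le L'}\hat F'(n)e^{2\pi i\langle n,x\rangle}$$
one Fourier mode at a time. Each mode is a $3\times3$ linear system with bounded coefficients and determinant of modulus at least $\gamma^3$. Cramer's rule gives an $\mathrm{sl}(2,\mathbb R)$-valued solution $Y=Y_j$ with $|Y|_\sigma\lesssim\xi^{9/10}$.

Conjugating $C'e^{F'}$ by $e^Y$ gives $A_{j+1}=C_{j+1}E$, where
$$C_{j+1}=C'e^{\hat F'(0)},\qquad E(x)=e^{-\hat F'(0)}\,e^{-C'^{-1}Y(x+\omega)C'}\,e^{F'(x)}\,e^{Y(x)}.$$
Expand the four exponentials. The linear terms add up to the part of $F'$ with frequencies $|n|>L'$, whose $|\cdot|_{\sigma/2}$-norm is at most $\xi|F'|_\sigma$. The higher-order terms are $\lesssim\xi^{9/5}$. By (5), $F_{j+1}=\log E$ satisfies $|F_{j+1}|_{r_{j+1}}\le\xi^{3/2}=\xi_{j+1}$.

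Also by (5), both $\|\hat F'(0)\|$ and $|Y|_\sigma$ are at most $\xi^{4/5}$. Hence $\|C_{j+1}\|\le K\exp\sum_{i\le j}\xi_i^{4/5}\le2K$. This closes the induction.

**Step 3: there are finitely many resonances.** By (1), $\operatorname{rot}A_j\equiv\langle k_j,\omega\rangle$, where $k_0=k$ and $k_{j+1}=k_j-n_j$. Thus $|k_{j+1}|\le|k|+\sum_{i\le j}L_i\le2L_j$ for large $j$.

If $n_j\ne0$, then $A_{j+1}$ is uniformly within $O(\gamma_j)$ of $\pm I$. Therefore
$$\operatorname{dist}(\langle k_{j+1},\omega\rangle,\mathbb Z)=O(L_j^{-\tau-1}).$$
For large $j$, the Diophantine condition forces $k_{j+1}=0$. If $j<j'$ were two consecutive large resonant indices, we would have $k_{j'}=k_{j+1}=0$ and $k_{j'+1}=0$. This gives $n_{j'}=0$, a contradiction.

So $G_j=I$ for all large $j$. Hence $B=G_0e^{Y_0}G_1e^{Y_1}\cdots$ converges uniformly, the $C_j$ converge, and $A^B=\lim C_j$. ∎

**The explicit radius.** Let $\|h\|_\rho\le\epsilon_*\sqrt{1-\lambda^2}$, where $4\epsilon_*=\min\{1,\epsilon_1(d,\kappa,\tau,\rho,5)\}$. With $\psi=(\theta+\Delta h)/2$, conjugation by $H^{1/2}$ turns $A_{\theta,h}$ into
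$$H^{1/2}R_{\theta+\Delta h}H^{1/2}=\begin{pmatrix}s^{-1}\cos\psi&-\sin\psi\\ \sin\psi&s\cos\psi\end{pmatrix}.$$
This is within $2s\|h\|_\rho\le4\epsilon_*$ of its value $C_0$ at $h=0$.

Suppose $s|\cos(\theta/2)|>4$. Then $s|\cos\psi|>3$ on $\mathbb T^d$, so the matrix maps the cone $\{y\in\mathbb R^2:|y_1|\le|y_2|\}$ into itself. This persists for nearby $\theta$. So $N(\cdot,h)$ is integer-valued, and hence constant, near $\theta$.

At a collapsed gap we therefore have $\|C_0\|\le5$, and Proposition 2 applies. This completes the proof of Theorem A.

## 5. Proof of Theorem B

We show that collapse has codimension two, so that a generic ray avoids it. Fix $k$, and write $\|\cdot\|=\|\cdot\|_\rho$. Let $\mathcal V$ be the countable family of planes in $X$ spanned by two of the functions $\cos2\pi\langle n,x\rangle$, $\sin2\pi\langle n,x\rangle$, $n\in\mathbb Z^d$.

For $V\in\mathcal V$ and an integer $m\ge1$, let $\mathcal Z_{V,m}$ be the set of $g\in\mathcal Z_k$ such that
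$$\|g'-g\|\le m\operatorname{dist}(g'-g,V)\quad\text{for all }g'\in\mathcal Z_k\text{ with }\|g'-g\|<1/m.\tag{7}$$
Each of these sets is closed.

**These sets cover $\mathcal Z_k$.** Let $g\in\mathcal Z_k$, with $Q$ and $W$ as in §3. The matrix $\bar Q=\int Q$ is positive definite. Put
$$W^\circ(x)=W(x)-\frac{\operatorname{tr}W(x)}{\operatorname{tr}\bar Q}\,\bar Q .$$
This is a continuous map into the plane of traceless symmetric matrices. It has mean zero, and it never vanishes because $W(x)$ is indefinite. Since $\mathbb T^d$ is connected, its values cannot lie on one line through $0$.

Hence its real Fourier coefficients span the plane, and $u\mapsto\int uW^\circ$ is injective on some $V\in\mathcal V$. A nonzero traceless symmetric matrix is indefinite. So every nonzero $u\in V$ satisfies the hypothesis of Lemma 4.

If (7) failed for every $m$, there would be points $g+t_mu_m\in\mathcal Z_k$ with $0<t_m<1/m$, $\|u_m\|=1$ and $\operatorname{dist}(u_m,V)<1/m$. A subsequence of $(u_m)$ would converge to a unit vector of $V$. This contradicts Lemma 4.

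**A generic ray misses each $\mathcal Z_{V,m}$.** Put $D=\{\delta:1/m\le|\delta|\le1\}$. Since $D$ is compact, the set
$$\mathcal Y=\{h\in X_\epsilon:\delta h\in\mathcal Z_{V,m}\text{ for some }\delta\in D\}$$
is closed. Fix $h$, and consider
$$\Gamma=\{(\delta,w)\in D\times V:\delta h+w\in\mathcal Z_{V,m}\}.$$
By (7), any two sufficiently close points of $\Gamma$ satisfy
$$\|w'-w\|\le(m+1)\|h\|\,|\delta'-\delta| .$$
So $\Gamma$ is a countable union of Lipschitz graphs over subsets of $\mathbb R$. Its image under $(\delta,w)\mapsto w/\delta$ therefore has zero area in $V$. This image contains every $y\in V$ with $h+y\in\mathcal Y$. Thus $\mathcal Y$ has empty interior, and is nowhere dense in $X_\epsilon$.

Removing the sets $\mathcal Y$ for all $k$, $V$ and $m$ leaves the required dense $G_\delta$ set. ∎

## 6. Proof of Theorem C

For $j=0,1$, let $H_j$ be the matrix $H$ for the modulus $\lambda_j$, and put $A^{(j)}=H_jR_{\theta+\Delta h}$. The two-step cocycle
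$$\mathcal A(x)=A^{(1)}(x+\omega)A^{(0)}(x)$$
has the frequency $2\omega\in\mathrm{DC}(2^{-\tau}\kappa,\tau)$. The description of the spectrum in §2 holds with $N=\frac12\operatorname{rot}\mathcal A$. The labels are now $\langle k,\omega\rangle+m/2$ with $m\in\mathbb Z$, that is, the values for which $\operatorname{rot}\mathcal A\equiv\langle k,2\omega\rangle\pmod1$. Lemma 1 is unchanged.

The proof of Lemma 3 uses only closeness to a constant, continuity, and monotonicity in $\theta$. So for small $h$, at a collapsed gap, there is a continuous $B_0$ with $\mathcal A(x)B_0(x)=B_0(x+2\omega)$. Define $B_1(x+\omega)=A^{(0)}(x)B_0(x)$. Then
$$A^{(j)}(x)B_j(x)=B_{1-j}(x+\omega)\qquad(j=0,1).$$

Adding $tw$ to $\theta+\Delta h$ and conjugating by $B_0$ turns $\mathcal A$ into
$$(B_1^{-1}R_{tw}B_1)(x+\omega)\,(B_0^{-1}R_{tw}B_0)(x).$$
Put $Q_j=B_j^TB_j$ and $Q=Q_0+Q_1$. The first-order displacement of $\phi$ under this cocycle has mean $t\int w\langle Qe_\phi,e_\phi\rangle$. So the proof of Lemma 4, with Birkhoff sums over $2\omega$, applies to this $Q$ and to $W(x)=Q(x)-Q(x+\omega)$.

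It remains to find a point where $W$ is indefinite. Write $W=W_0+W_1$, where $W_j(x)=Q_j(x)-Q_{1-j}(x+\omega)$. As in (3),
$$\det W_j=-\frac{4\lambda_j^2}{1-\lambda_j^2}.$$
These determinants differ, so $W_0(x)\neq-W_1(x)$ and $W$ never vanishes. Since $\operatorname{tr}W$ is continuous with mean zero, it vanishes at some $x_0$. Then $W(x_0)$ is indefinite.

By Lemma 4, adding a small multiple of a high-order Fejér kernel centred at $x_0$ opens the gap. Baire's theorem and Lemma 1 conclude the proof as before. ∎

## References

[BJ] K. Bjerklöv, T. Jäger, *Rotation numbers for quasiperiodically forced circle maps – mode-locking vs. strict monotonicity*, J. Amer. Math. Soc. 22 (2009), 353–362.

[CCYZ] A. Cai, C. Chavaudret, J. You, Q. Zhou, *Sharp Hölder continuity of the Lyapunov exponent of finitely differentiable quasi-periodic cocycles*, Math. Z. 291 (2019), 931–958.

[DL] D. Damanik, L. Li, *Opening gaps in the spectrum of strictly ergodic Jacobi and CMV matrices*, arXiv:2404.03864.

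[E] L. H. Eliasson, *Floquet solutions for the 1-dimensional quasi-periodic Schrödinger equation*, Comm. Math. Phys. 146 (1992), 447–482.

[GJ] J. S. Geronimo, R. A. Johnson, *Rotation number associated with difference equations satisfied by polynomials orthogonal on the unit circle*, J. Differential Equations 132 (1996), 140–178.

[H] M. Herman, *Une méthode pour minorer les exposants de Lyapounov et quelques exemples montrant le caractère local d'un théorème d'Arnold et de Moser sur le tore de dimension 2*, Comment. Math. Helv. 58 (1983), 453–502.

[JM] R. Johnson, J. Moser, *The rotation number for almost periodic potentials*, Comm. Math. Phys. 84 (1982), 403–438.

[LDZ] L. Li, D. Damanik, Q. Zhou, *Cantor spectrum for CMV matrices with almost periodic Verblunsky coefficients*, J. Funct. Anal. 283 (2022); arXiv:2112.14376. Numbering refers to the arXiv version.

[MP] J. Moser, J. Pöschel, *An extension of a result by Dinaburg and Sinai on quasi-periodic potentials*, Comment. Math. Helv. 59 (1984), 39–85.

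[P] J. Puig, *A nonperturbative Eliasson's reducibility theorem*, Nonlinearity 19 (2006), 355–376.

[PS] J. Puig, C. Simó, *Analytic families of reducible linear quasi-periodic differential equations*, Ergodic Theory Dynam. Systems 26 (2006), 481–524.

[Z] Z. Zhang, *Positive Lyapunov exponents for quasiperiodic Szegő cocycles*, Nonlinearity 25 (2012); arXiv:1204.2234.
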